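# Exact many-body steady state and first-order self-trapping transition of a two-component condensate coupled to a continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, without a mean-field ansatz, the large-$N$ steady state of an unbiased two-component condensate that decays into a common continuum. The result holds for arbitrary positive coupling, nonlinearity and dissipation. The slowest-decaying levels, the relaxation rate and the Bloch vector all follow from one root of a quartic equation. The steady state is unique and fully condensed, but in general it is not a fixed point of the nonlinear Bloch equations. In place of the mean-field bifurcation we find a single first-order line, across which the interference contrast drops. The line ends at a critical point that we give in closed form. For strong nonlinearity, self-trapping sets in when the loss imbalance is twice the dissipative coupling.

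## I. Introduction

A condensate with two coupled hyperfine components is a basic setting for the competition between coherent coupling and interaction [1]. If atoms can escape, the evolution conditioned on no loss is generated by a non-Hermitian (NH) Bose-Hubbard dimer. Graefe, Korsch and Niederle derived nonlinear Bloch equations for this model from a coherent-state ansatz and classified their fixed points [2].

When both components decay into one continuum, the coupling also acquires an imaginary part $\Lambda$. Zhong, Xie, Xu, Hai and Li [3] studied the resulting Bloch equations, mainly numerically. They found a bifurcation of the steady coherence, and reported self-trapped final states when the loss imbalance $\gamma$ exceeds $\Lambda$.

The coherent-state ansatz is not controlled by large $N$, because under NH evolution the width of a wave packet acts back on its center [4]. Ginzburg, Rademacher and De Palma [5] recently showed that the NH Hartree equation already fails at second order in time, and they solved a diagonal, purely anti-Hermitian counterexample. A mismatch between mean-field theory and the steady state was also seen in an NH Lipkin-Meshkov-Glick model [6]. Bohr-Sommerfeld rules for non-self-adjoint Toeplitz operators describe eigenvalues near a regular or an elliptic energy [7]. The steady state poses a different, global question: which eigenvalue of the whole spectrum decays most slowly? To our knowledge this has not been answered for the interacting dimer.

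In this article we answer it for the Hamiltonian of Ref. [3] at zero bias and positive nonlinearity, the regime examined there. The main step is to construct a complex contour on which the eigenvalue problem is dissipative and is controlled by a single saddle point.

Section II gives the model and states the result. Section III derives the spectrum and the steady state. Section IV treats the transition and the long-time dynamics, and Section V concludes.

## II. Non-Hermitian dimer and its steady state

Let $L_x+iL_y=b_2^\dagger b_1$ and $L_z=(b_2^\dagger b_2-b_1^\dagger b_1)/2$. For $N$ atoms and zero bias, the Hamiltonian of Ref. [3] is, up to a complex constant,

$$H=2JL_x+\frac CN L_z^2-i\gamma L_z,\qquad J=\Omega-i\Lambda=|J|e^{-i\theta}.\tag{1}$$

Here $\Omega$ is the direct coupling and $C$ the nonlinearity. The loss rates $\Gamma_{1,2}$ enter through $\Lambda=\sqrt{\Gamma_1\Gamma_2}/2$ and $\gamma=(\Gamma_2-\Gamma_1)/2$. We take $\Omega,\Lambda,C,\gamma>0$. Negative $\gamma$ follows by exchanging the components.

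The steady state is the right eigenvector whose eigenvalue has the largest imaginary part. We describe it by the Bloch vector $\mathbf s=\langle\mathbf L\rangle/N$ and the contrast $\alpha=2|\langle b_1^\dagger b_2\rangle|/N$.

To obtain a differential equation, we use the standard polynomial representation of a spin [8]. States are polynomials $P(w)$ of degree at most $N$, and with $h=C/N$,

$$H=J(\partial_w+Nw-w^2\partial_w)+h\left(w\partial_w-\tfrac N2\right)^2-i\gamma\left(w\partial_w-\tfrac N2\right).\tag{2}$$

Set $w=-e^\eta$ and

$$\Phi(\eta)=\exp\left[\frac{J\cosh\eta-i\gamma\eta/2}{h}-\frac{N\eta}{2}\right]P.\tag{3}$$

Then $HP=EP$ becomes

$$h^2\Phi''=\left[V(\eta)+hJ\cosh\eta+hE\right]\Phi,\qquad V=\left(J\sinh\eta-\frac{i\gamma}2\right)^2+CJ\cosh\eta.\tag{4}$$

The saddle points $V'=0$ obey

$$2J\sinh\eta+C\tanh\eta=i\gamma,\tag{5}$$

which is a quartic equation in $e^\eta$. Section III A selects one root $\eta_*$. We define

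$$\epsilon=-\frac{V(\eta_*)}C,\qquad \nu^2=\frac{V''(\eta_*)}2=J^2\cosh^2\eta_*+\frac{CJ}{2\cosh\eta_*}.\tag{6}$$

**Theorem.** Fix $\Omega,\Lambda>0$. There is a real-analytic curve $\gamma=\gamma_t(C)$, $C>C_c$, with end point

$$C_c=2|J|\left[\frac2{\sqrt3}\sin\frac{2\theta}3\right]^{3/2},\qquad \gamma_c=2|J|\left[\frac2{\sqrt3}\sin\frac{2(\pi-\theta)}3\right]^{3/2},\tag{7}$$

such that the following holds for all $C,\gamma>0$ off the curve and its end point.

(i) We have $\operatorname{Im}\epsilon>\Lambda$, and $\nu$ can be chosen with $\operatorname{Im}\nu>0$. Order the eigenvalues of $H$ by decreasing imaginary part. For each fixed $n\ge0$, the eigenvalue $E_n$ is simple for large $N$, and

$$E_n=N\epsilon-J\cosh\eta_*-(2n+1)\nu+o(1).\tag{8}$$

(ii) As $N\to\infty$, the steady Bloch vector converges to

$$\begin{aligned}s_z&=\frac1{2C}\left[\frac{\Omega\gamma}\Lambda-\sqrt{\frac{\Omega^2\gamma^2}{\Lambda^2}+4C\left(\operatorname{Re}\epsilon+\frac\Omega\Lambda\operatorname{Im}\epsilon\right)}\,\right]<0,\\ s_x&=-\frac{\operatorname{Im}\epsilon+\gamma s_z}{2\Lambda},\qquad s_y=\sqrt{\tfrac14-s_x^2-s_z^2}.\end{aligned}\tag{9}$$

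The limiting state is therefore fully condensed, with $\alpha=\sqrt{1-4s_z^2}$.

(iii) Both $\epsilon$ and $s_z$ are real analytic in $(C,\gamma)$. When $\gamma$ increases through $\gamma_t(C)$, $|s_z|$ jumps up and $\alpha$ jumps down. Moreover, $\gamma_t(C)\to2\Lambda$ as $C\to\infty$.

## III. Spectrum and coherence at large atom number

### A. Choice of the saddle point

Write $\eta=u+iv$ and introduce

$$r=\sqrt{\Lambda^2+|J|^2\sinh^2u},\qquad \chi=v+\arctan\left(\frac\Omega\Lambda\tanh u\right),\qquad p=-|J|^2\sinh u\cosh u.$$

Direct substitution gives

$$J\sinh\eta=r\sin\chi+i\,\frac{\Omega\Lambda\sin\chi+p\cos\chi}r,\qquad J\cosh\eta=\frac{\Omega\Lambda\cos\chi-p\sin\chi}r-ir\cos\chi.$$

The harmonic function $F=\operatorname{Im}V$ is therefore

$$F=2\Omega\Lambda\sin^2\chi+p\sin2\chi-r(\gamma\sin\chi+C\cos\chi).\tag{10}$$

The exponential in Eq. (3) decays at infinity inside the half-strips

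$$\Sigma_-=\{u<0,\ 0<\chi<\pi\},\qquad \Sigma_+=\{u>0,\ -\pi<\chi<0\}.$$

For $u<0$ we use $(r,\chi)$ as coordinates, with $r>\Lambda$ and $p=\sqrt{(r^2-\Lambda^2)(r^2+\Omega^2)}$. Since $F$ is harmonic in $\eta$, its Hessian at a saddle either vanishes or has negative determinant.

For $0<\chi<\pi/2$, the derivative in $r$ separates:

$$F_r=\sin\chi\cos\chi\,[2p'(r)-K(\chi)],\qquad K=\frac\gamma{\cos\chi}+\frac C{\sin\chi}.\tag{11}$$

The function $K$ is strictly convex and diverges at both ends. Its minimum is $K_{\min}=(C^{2/3}+\gamma^{2/3})^{3/2}$, attained at $\tan^3\chi_K=C/\gamma$. Likewise,

$$p'^2=4r^2+|J|^2\left(\frac{\Lambda^2}{r^2-\Lambda^2}+\frac{\Omega^2}{r^2+\Omega^2}\right)$$

is strictly convex in $r^2$ and diverges at both ends. Thus $2p'$ has a unique minimum $K_0$, at some $r_0$.

Let $\bar\chi=\pi/2$ if $K_{\min}>K_0$. Otherwise let $\bar\chi\le\chi_K$ be the first root of $K=K_0$. For $0<\chi<\bar\chi$, the function $F(\cdot,\chi)$ rises to a maximum at $r_-(\chi)<r_0$, falls to a minimum at $r_+(\chi)>r_0$, and then rises. Put

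$$f_\pm(\chi)=F(r_\pm(\chi),\chi),\qquad f_->f_+.$$

Since $f_\pm'=F_\chi$, every zero of $f_\pm'$ is a saddle. At such a zero, $f_\pm''=(F_{rr}F_{\chi\chi}-F_{r\chi}^2)/F_{rr}$ has the sign opposite to $F_{rr}$. Hence $f_-$ has at most one critical point, a minimum at $\chi_-$, and $f_+$ has at most one, a maximum at $\chi_+$. As $\chi\to0$,

$$r_-\to\Lambda,\qquad f_-\to-C\Lambda,\qquad f_-'\to-\gamma\Lambda,\qquad f_+\to-\infty.$$

**Region I: $K_{\min}\le K_0$.** The two branches meet at $(r_0,\bar\chi)$, where both $f_\pm'$ tend to $\kappa=F_\chi(r_0,\bar\chi)$.

- If $\kappa>0$, then $\chi_-$ exists, and we select this saddle.
- If $\kappa<0$, then $f_-$ decreases and $\chi_+$ exists. We select the saddle at $\chi_+$.
- If $\kappa=0$ and $\bar\chi<\chi_K$, we select the meeting point. There $F_{rr}=0<F_{r\chi}$, so $f_-'<0<f_+'$ near $\bar\chi$, and hence on all of $(0,\bar\chi)$.

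In the remaining case, $\kappa=0$ and $\bar\chi=\chi_K$, the Hessian vanishes. This will turn out to be the point (7).

**Region II: $K_{\min}>K_0$.** Now $f_+\to-\infty$ at both ends, so $\chi_+$ exists. Define

$$F_+=f_+(\chi_+),\qquad F_-=\min_{0<\chi\le\chi_+}f_-(\chi).\tag{12}$$

If $F_+<F_-$, we select the saddle at $\chi_+$. If $F_-<F_+$, the minimum in Eq. (12) is attained at $\chi_-<\chi_+$, and we select that saddle. The equality $F_-=F_+$ defines the transition line.

In every case, the selected value $F_*=F(\eta_*)$ satisfies $F_*<-C\Lambda$, because $f_-$ initially decreases from $-C\Lambda$ and $f_+<f_-$. This is the inequality $\operatorname{Im}\epsilon>\Lambda$.

### B. A dissipative contour

Below, $c$ and $c'$ denote positive constants.

**Lemma.** Whenever a saddle has been selected above, there is a smooth curve $\eta(\ell)$, parametrized by arc length, with bounded derivatives and $\eta(0)=\eta_*$, such that:

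(a) $\operatorname{Re}\eta'\ge0\ge\operatorname{Im}\eta'$. Near $\ell=0$ the curve is straight and both inequalities are strict.

(b) Its ends approach horizontal lines inside $\Sigma_-$ and $\Sigma_+$, where $F\ge cr^2$.

(c) $F-F_*\ge c\ell^2$ along the whole curve.

*Proof.* It suffices to find a piecewise smooth path in $u\le0$ with these properties:

- It starts at $(r,\chi)=(\Lambda,0)$ and ends along a line of constant $\chi\in(0,\pi/2)$.
- Both $r$ and $\chi$ are nondecreasing on it.
- It has $F>F_*$ except at $\eta_*$, which it crosses with a continuous tangent on which the Hessian of $F$ is positive.

Indeed, run such a path backward to $\eta=0$, and let $\tan\chi_0=C/\gamma$. Continue along $u=0$ down to $\chi=-\chi_0$, and then along $\chi=-\chi_0$ to $u=+\infty$. By Eq. (10), $F\ge-C\Lambda>F_*$ on the added pieces. On the whole curve $u$ is nondecreasing and $v$ is nonincreasing.

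Now replace a short arc at $\eta_*$ by a segment whose direction is close to the tangent and strictly inside the fourth quadrant. Translate the two remaining halves to meet the segment, and round the corners. The quadratic lower bound at $\eta_*$ and the growth at the ends survive these small changes, so (a)–(c) hold.

*Region I.* The function $r_-(\chi)$ increases for $\chi<\bar\chi$. If $\kappa>0$, follow $r_-$ up to $\bar\chi$ and then the line $\chi=\bar\chi$, on which $F_r\ge0$. If $\kappa<0$, follow $r_-$ up to $\chi_+$ and then the line $\chi=\chi_+$.

If $\kappa=0$, take a short segment through the saddle with small positive slope $d\chi/dr$, so that the Hessian is positive along it. Its lower end lies between $r_-$ and $r_+$. Reach that end by following $r_-$ and then a line of constant $\chi$; on both pieces $F$ decreases. Leave the upper end along a line of constant $\chi$, on which $F_r>0$.

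*Region II with $\chi_+\le\chi_K$.* Follow $r_-$ up to $\chi_+$ and then the line $\chi=\chi_+$.

*Region II with $\chi_+>\chi_K$.* Here the branch $r_-$ turns back at $\chi_K$, so we must leave it earlier. For $r_-(\chi_+)\le r\le r_-(\chi_K)$, let $\chi_1(r)\le\chi_K\le\chi_2(r)$ be the solutions of $r_-(\chi)=r$. Compare the minima of $F(r,\cdot)$ on the two intervals

$$[\chi_1,\chi_2]\qquad\text{and}\qquad[\chi_2,\chi_+].$$

At the smallest $r$, the second interval is a point of the first. At the largest $r$, the first is a point of the second. By continuity the two minima take a common value $m$ at some $\hat r$.

Our path follows $r_-$ up to $\chi_1(\hat r)$, then the segment $r=\hat r$ up to $\chi_+$, and then the line $\chi=\chi_+$. We have $F\ge F_-$ on the first piece and $F\ge F_+$ on the last.

Suppose $m>F_*$. If $F_*=F_+$, the path has the required properties. If $F_*=F_-$, the saddle lies in the interior of the first piece, since otherwise $m\le F(\hat r,\chi_-)\le f_-(\chi_-)=F_*$. The path again has the required properties.

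Suppose instead $m\le F_*$. No minimizer on the segment is at $\chi_+$, because $F(\hat r,\chi_+)>F_+$. A minimizer at $\chi_1$ or $\chi_2$ has $m\ge F_-$, so it is the selected saddle. Thus every minimizer is a multiple zero of $F(\hat r,\cdot)-m$.

We claim that there is only one minimizer and that it is not a fourfold zero. Write Eq. (10) as

$$F=\Omega\Lambda+R\cos2(\chi-\varphi)-rD\cos(\chi-\sigma),\qquad Re^{2i\varphi}=-\Omega\Lambda+ip,\quad De^{i\sigma}=C+i\gamma.$$

The angle $\varphi(r)$ decreases strictly from $\pi/2$ to $\pi/4$. If the claim fails, all four zeros of this trigonometric polynomial minus $m$ are accounted for at $r=\hat r$. Then

$$F(\hat r,\chi)-m=k[\cos(\chi-\hat\chi)-\cos\Delta]^2,\qquad k>0,\quad 0\le\Delta<\pi/2.$$

Comparing harmonics gives $\varphi(\hat r)=\sigma>\pi/4$. The same comparison shows that for $r>\hat r$ the global minimizer of $F(r,\cdot)$ is unique modulo $2\pi$. Comparing $\chi$ with $\chi+\pi$ places it in $[\sigma-\pi/2,\sigma+\pi/2]$.

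This minimizer is therefore continuous in $r$. It lies below $\chi_+$ for $r$ near $\hat r$, and tends to $3\pi/4$ as $r\to\infty$. Hence it equals $\chi_+$ at some $r_1>\hat r$.

Let $g(r)=\min_\chi F(r,\chi)$, so that $g(\hat r)=m$. One minimizer at $\hat r$ lies in $[\chi_2,\chi_+]$, where $F$ decreases as $r$ grows beyond $\hat r$. So $g<m$ just beyond $\hat r$. By the minimum principle for harmonic functions, $g$ has no local minimum, and thus $g<m$ for all $r>\hat r$. It follows that

$$F_+\le F(r_1,\chi_+)=g(r_1)<m\le F_*\le F_+.$$

This contradiction proves the claim.

The unique minimizer belongs to both intervals, so it is $\chi_2$ and is the selected saddle. If $\chi_1<\chi_2$, it is an interior minimum and not a fourfold zero, so $F_{\chi\chi}>0$. If $\chi_1=\chi_2=\chi_K$, the branch $r_-$ is tangent to the segment, and $F_{r\chi}=0>F_{rr}$ again gives $F_{\chi\chi}>0$. ∎

### C. Slowest-decaying levels

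In the variable $w$, the equation $HP=EP$ has irregular singular points of rank one at $0$ and $\infty$. We use the standard theory of such points ([9], Chap. 7). In each of $\Sigma_\pm$, Eq. (4) has a decaying solution that is unique up to a factor and can be chosen entire in $E$. The corresponding $P$ grows at most like a power of $|w|^{\pm1}$ on closed substrips.

Call $E$ a *contour eigenvalue* if one solution decays in both half-strips. By Eq. (3), every eigenvalue of $H$ is a contour eigenvalue.

On the curve of the Lemma put $y=(\eta')^{1/2}\Phi$, $x=\ell/\sqrt h$ and $E=N\epsilon+\lambda$. Equation (4) becomes

$$(Ay_x)_x=(U_h+\lambda)y,\qquad A=(\eta')^{-2},\qquad U_h=\frac{V-V(\eta_*)}h+J\cosh\eta-hB.\tag{13}$$

Here $B=bb''/2+b'^2/4$, with $b=1/\eta'$, is bounded. The Lemma gives $\operatorname{Im}A\ge0$ and, for small $h$, $\operatorname{Im}U_h\ge cx^2-c'$. Multiplying by $\bar y$ and integrating yields

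$$\Big[\operatorname{Im}(Ay_x\bar y)\Big]_{x_1}^{x_2}=\int_{x_1}^{x_2}\Big[\operatorname{Im}A\,|y_x|^2+\operatorname{Im}(U_h+\lambda)\,|y|^2\Big]dx.\tag{14}$$

Let $\tau=\eta'(0)$. As $h\to0$, the coefficients of Eq. (13) converge locally uniformly to those of

$$\tau^{-2}y_{xx}=(\nu^2\tau^2x^2+J\cosh\eta_*+\lambda)y.\tag{15}$$

By the Lemma, $\arg\tau^2=-a_1$ and $\arg(\nu^2\tau^2)=a_2$ with $a_1,a_2\in(0,\pi)$. The choice $\arg\nu=(a_1+a_2)/2$ gives $\operatorname{Im}\nu>0$ and $\operatorname{Re}(\nu\tau^2)>0$. The square-integrable solutions of Eq. (15) are then Hermite functions, and they occur at

$$\lambda_n=-J\cosh\eta_*-(2n+1)\nu.$$

We prove Eq. (8) in four steps.

*Step 1: contour eigenvalues with $\operatorname{Im}\lambda\ge-M$ stay bounded as $h\to0$, for any fixed $M$.* Normalize $\int|y|^2dx=1$. Equation (14) bounds $\int x^2|y|^2dx$. It also bounds $\int|y_x|^2dx$ over the straight part of the curve, which expands to the whole $x$ axis. Along a subsequence, $y$ therefore converges in $L^2$ to a unit vector. Test Eq. (13) against a smooth, compactly supported function that is not orthogonal to this limit. This bounds $\lambda$.

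*Step 2: exactly one contour eigenvalue converges to each $\lambda_n$, and there are no other limits.* Let $y_\pm$ decay as $x\to\pm\infty$, with $|y_\pm(0)|^2+|\partial_xy_\pm(0)|^2=1$. Let $h\to0$ while $\lambda$ converges. A subsequence of $y_\pm$ converges locally uniformly to a nonzero solution of Eq. (15). Equation (14) on the half-line shows that this solution is square integrable there.

Hence the meromorphic functions $m_\pm(\lambda)=\partial_xy_\pm(0)/y_\pm(0)$ converge, locally uniformly in the spherical metric, to their parabolic-cylinder values

$$\pm\,\mathrm{const}\times\frac{\Gamma(\frac34+\frac a2)}{\Gamma(\frac14+\frac a2)},\qquad a=\frac{\lambda+J\cosh\eta_*}{2\nu}.$$

Contour eigenvalues are the solutions of $m_+=m_-$, with $\infty$ allowed as a value. The two limits agree only at their zeros and poles, which are simple and are exactly the $\lambda_n$. Hurwitz's theorem, applied to $m_+-m_-$ or to $m_+^{-1}-m_-^{-1}$, completes the step.

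*Step 3: for large $N$, every contour eigenvalue with $\operatorname{Im}E>0$ is an eigenvalue of $H$.* We must show that the function $P$ defined by Eq. (3) is a polynomial. We use Bol's identity, of a type also used to remove algebraic levels in $\mathcal{PT}$-symmetric problems [10]. By Leibniz's rule, $\tilde P=\partial_w^{N+1}P$ solves the eigenvalue equation for Eq. (2) with $N$ replaced by $-N-2$, at the same $h$ and $E$.

By Cauchy's estimates, the corresponding $\tilde\Phi$ still decays in $\Sigma_\pm$. It satisfies

$$h^2\tilde\Phi''=[\tilde V-hJ\cosh\eta+hE]\tilde\Phi,\qquad \tilde V=V-2CJ\cosh\eta,$$

where

$$\operatorname{Im}\tilde V=2\Omega\Lambda\sin^2\chi+p\sin2\chi+r(C\cos\chi-\gamma\sin\chi).$$

Take the contour made of $\chi=\chi_0$ for $u<0$, the segment $|\chi|\le\chi_0$ at $u=0$, and $\chi=-\chi_0$ for $u>0$. All three terms above are nonnegative on it, and their sum is at least $cr^2$. This bound survives rounding the two corners, and again $\operatorname{Im}A\ge0$.

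For small $h$, the analogue of Eq. (14) thus forces $\tilde\Phi=0$. So $P$ is a polynomial of degree at most $N$. Since $\operatorname{Im}\epsilon>0$, this applies to the eigenvalues found in Step 2.

*Step 4: these eigenvalues are simple.* The eigenvector is unique because the decaying solution is unique. A Jordan chain would give $\int\Phi^2d\eta=0$ after integration by parts, that is, $\int y^2dx=0$. By Step 1, this integral converges along a subsequence to the integral of a squared Hermite function. That limit is nonzero, as one sees by rotating its argument to the real axis.

This proves part (i).

### D. Bloch vector and contrast

Let $\psi_N$ be the normalized steady state. The operators $L_k/N$ are bounded and commute up to $O(1/N)$. Along a subsequence, their moments in $\psi_N$ therefore converge to those of a probability measure $\mu$ on the sphere $|\mathbf s|=1/2$.

Since $\|(H-E_0)\psi_N\|^2=0$ and $E_0/N\to\epsilon$, every point in the support of $\mu$ satisfies

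$$2\Omega s_x+Cs_z^2=\operatorname{Re}\epsilon,\qquad 2\Lambda s_x+\gamma s_z=-\operatorname{Im}\epsilon.\tag{16}$$

The bounds $\operatorname{Im}\epsilon>\Lambda$ and $s_x\ge-1/2$ force $s_z<0$. Eliminating $s_x$ gives a quadratic for $s_z$ whose roots have the positive sum $\Omega\gamma/(\Lambda C)$. Only one root can be negative, so $s_z$ and $s_x$ are those of Eq. (9).

The sign of $s_y$ follows from the bracket argument familiar from pseudospectral theory [11]. We have

$$[H^\dagger,H]=-4\Omega\gamma L_y+\frac{4\Lambda C}N(L_zL_y+L_yL_z).$$

For a real polynomial $q$, put $\phi=q(\mathbf L/N)\psi_N$. Then $\|(H-E_0)\phi\|=\|[H,q]\psi_N\|=O(1)$, and

$$\langle\phi,[H^\dagger,H]\phi\rangle=\|(H-E_0)\phi\|^2-\|(H-E_0)^\dagger\phi\|^2\le O(1).$$

Dividing by $N$ gives

$$\int q^2\,(\Omega\gamma-2\Lambda Cs_z)\,s_y\,d\mu\ge0$$

for every $q$. As $s_z<0$, we obtain $s_y\ge0$ on the support. Every subsequential limit is thus the point mass at (9), which proves part (ii).

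## IV. Self-trapping transition and long-time dynamics

### A. The transition line

If the contour of the Lemma is translated to follow its saddle, it keeps properties (a)–(c) under small parameter changes. By Sec. III C, $\epsilon$ is then locally given by one simple root of Eq. (5). Hence $\epsilon$ and $s_z$ are real analytic wherever a saddle has been selected. It remains to locate the excluded parameters.

On the boundary between Regions I and II, we have $(C,\gamma)=K_0(\sin^3\chi_K,\cos^3\chi_K)$ and

$$\kappa=2\Omega\Lambda\sin2\chi_K-\frac{2(r_0^4+\Omega^2\Lambda^2)}{p(r_0)}\cos2\chi_K.$$

This changes sign exactly once, from negative to positive, at an angle $\chi_K<\pi/4$. There is therefore a single degenerate point $(C_c,\gamma_c)$, and $C_c<\gamma_c$.

At this point $V'=V''=0$, which gives $\cosh^3\eta=-C/(2J)$ and $\sinh^3\eta=-i\gamma/(2J)$. The identity $\cosh^2\eta-\sinh^2\eta=1$ becomes

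$$(2|J|)^{2/3}e^{-2i\theta/3}=\omega_1\gamma_c^{2/3}+\omega_2C_c^{2/3},\qquad \omega_1^3=\omega_2^3=1.$$

Since $0<\theta<\pi/2$ and $C_c<\gamma_c$, we must have $\omega_1=1$ and $\omega_2=e^{-2\pi i/3}$. The real and imaginary parts then give Eq. (7).

In Region II consider the continuous function $d=F_--F_+$. Near any of its zeros it is a difference of two nondegenerate saddle values, and so is analytic. There Eq. (10) gives

$$\partial_\gamma d=r_+(\chi_+)\sin\chi_+-r_-(\chi_-)\sin\chi_->0.$$

At fixed $C$, the function $d$ thus has at most one zero, and it crosses upward. We check its sign at the ends of the range of $\gamma$ in Region II.

- For $\gamma>C+2\sqrt2\,\Omega$, we have $F_\chi(r,\pi/4)=2\Omega\Lambda-r(\gamma-C)/\sqrt2<0$. Then $\chi_+<\pi/4$ and $f_-$ decreases up to $\pi/4$, so $d>0$.
- If $C\ge K_0$, the range extends down to $\gamma=0$. Use $p\ge r^2-\Lambda^2$ in Eq. (10) at $\chi=\pi/2-\gamma/C$, and minimize over $r$. This gives $F_+\ge-O(\gamma)$. Since $F_-<-C\Lambda$, we have $d<0$ for small $\gamma$.
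- If $C<C_c$, the range ends on the boundary of Region I, where $f_\pm'(\chi_K)\to\kappa<0$. Nearby, $\chi_+<\chi_K$ and $f_-$ decreases up to $\chi_K$, so $d>0$.
- If $C_c<C<K_0$, then $\kappa>0$ on that boundary. Now $\chi_+>\chi_K$ and $F_+\ge f_+(\chi_K)\to F(r_0,\chi_K)$. The minimum of $f_-$ stays below this value by a fixed amount, so $d<0$.

Consequently $d$ has exactly one zero $\gamma_t(C)$ for $C>C_c$, and none for $C<C_c$. The implicit function theorem makes $\gamma_t$ analytic. It also excludes a zero at $C=C_c$, since such a zero would persist to smaller $C$. Finally, $\gamma_t\le C+2\sqrt2\,\Omega$ is bounded as $C\downarrow C_c$, and it has no limit point inside Region II. Hence $\gamma_t\to\gamma_c$.

### B. Strong nonlinearity and the jump in coherence

With $\zeta=\tanh\eta$, Eqs. (5) and (6) imply

$$(C\zeta-i\gamma)^2(1-\zeta^2)=4J^2\zeta^2,\qquad \epsilon=-\frac J{\cosh\eta}+\frac{C\zeta^2}4-\frac{i\gamma\zeta}2.$$

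Let $C\to\infty$ with $\gamma$ bounded. Every root has either $\zeta=O(1/C)$ or $1-\zeta^2=O(1/C^2)$. The saddle on $r_+$ has $u$ negative and bounded away from zero, so $\zeta\to-1$ and its energy is

$$\epsilon_+=\frac C4+\frac{i\gamma}2+O(1/C).$$

On the other branch $r_-\to\Lambda$ uniformly, so $F_-/C\to-\Lambda$. When $F_-\le F_+$, the corresponding saddle has $\epsilon_-\to-J$.

It follows that $d/C\to\gamma/2-\Lambda$, and so $\gamma_t\to2\Lambda$. Equation (9) now gives

$$\lim_{C\to\infty}(s_z,\alpha)=\begin{cases}(0,\,1),&\gamma<2\Lambda,\\(-\tfrac12,\,0),&\gamma>2\Lambda.\end{cases}\tag{17}$$

In terms of the loss rates, the threshold is $\Gamma_2/\Gamma_1=3+2\sqrt2$. For $\Lambda<\gamma<2\Lambda$ and strong nonlinearity, the many-body steady state is nearly balanced, although the criterion $\gamma>\Lambda$ of Ref. [3] is met.

The jump is nonzero along the entire line. To see this, put $z=e^\eta$ and write

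$$z^2[V-V(\eta_*)]=\frac{J^2}4(z^4+1)+\frac J2\left[(C-i\gamma)z^3+(C+i\gamma)z\right]+\mathrm{const}\cdot z^2.$$

If $\epsilon_+=\epsilon_-$, this quartic has two double roots and is a perfect square. That requires $C+i\gamma=\pm(C-i\gamma)$, which is impossible for $C,\gamma>0$.

On the line the imaginary parts of $\epsilon_\pm$ agree, so $\operatorname{Re}(\epsilon_+-\epsilon_-)$ never vanishes. It is positive at large $C$, and therefore positive on the whole line. By Eq. (9), $|s_z|$ jumps up and $\alpha$ jumps down. This completes the proof of the Theorem. ∎

### C. Weak loss imbalance

At $\gamma=0$, the saddles have $\operatorname{Im}\epsilon=\Lambda$, $-\Lambda$ or $-2\Omega\Lambda/C$. Since the selected saddle has $\operatorname{Im}\epsilon>\Lambda$, for small $\gamma$ it is the root near $\eta=0$. Then $\epsilon=-J+\gamma^2/[4(C+2J)]+O(\gamma^4)$, and Eq. (9) gives

$$s_z=-\frac\gamma{2C\Lambda}\left[\frac{|J|(C+2\Omega)}{|C+2J|}-\Omega\right]+O(\gamma^3).\tag{18}$$

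For comparison, the Bloch equations of Ref. [3], linearized about $s_x=-1/2$, read

$$\dot s_y=-(C+2\Omega)s_z-2\Lambda s_y,\qquad \dot s_z=2\Omega s_y-2\Lambda s_z-\gamma/2.$$

Their stable fixed point has

$$s_z^{\rm MF}=-\frac{\gamma\Lambda}{2(2|J|^2+\Omega C)}.\tag{19}$$

The linear responses (18) and (19) agree as $C\to0$. As $C\to\infty$, their ratio $s_z/s_z^{\rm MF}$ tends to $\Omega/(\Omega+|J|)<1/2$. In this limit mean-field theory overestimates the steady imbalance by more than a factor of two, even at infinite $N$.

### D. Relaxation

Fix parameters covered by the Theorem and a sufficiently large $N$. In the Fock basis $H$ is a complex symmetric matrix. Every initial state $\psi$ with $\psi_N^T\psi\ne0$ therefore converges, after normalization and up to a phase, to $\psi_N$. The gap that governs this convergence is

$$\operatorname{Im}(E_0-E_1)=2\operatorname{Im}\nu+o(1).$$

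The overlap of a coherent state with $\psi_N^T$ is a nonzero homogeneous polynomial of degree $N$ in its two amplitudes. At most $N$ coherent initial states are thus excluded. The state with all atoms in one level, used in Ref. [3], is never among them: an eigenvector of a tridiagonal matrix with nonzero off-diagonal entries cannot vanish at either end. Mean-field bistability therefore does not survive in the many-body system at infinite time.

## V. Conclusions

We have obtained the exact large-$N$ steady state of the NH Bose-Hubbard dimer with complex coupling and unequal losses. One root of Eq. (5) fixes the slowest-decaying levels (8) and the Bloch vector (9). The phase diagram has one first-order line, which starts at the critical point (7) and approaches $\gamma=2\Lambda$ at strong nonlinearity. For $C<C_c$, the steady imbalance varies smoothly with $\gamma$.

These results concern zero bias and positive nonlinearity, with $t\to\infty$ taken before $N\to\infty$. We have not determined the state on the transition line itself, or the duration of transients. As with any use of Eq. (1), an experimental test requires selecting runs in which no atom is lost. In such runs, the signatures are the drop of the contrast at $\gamma_t$ and the response (18).
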